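\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vD}{\overrightarrow{\Delta}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Constraint equations on Kaluza-Klein manifolds]{Existence and nonexistence for the conformal constraint equations on Kaluza-Klein manifolds}
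\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vacuum conformal constraint equations on manifolds with ends asymptotic to $\R^n\times K$, where $K$ is closed and Ricci-flat. For Yamabe positive metrics, we replace the near-CMC hypothesis of Huneau and V\^alcu by the smallness of the mean curvature in a Kato norm, which contains no derivative and is critical for the local scaling. We then show that smallness cannot be dropped. For every such metric, every TT tensor and every asymptotic value of the conformal factor, some smooth compactly supported mean curvature admits no solution. Both results include asymptotically Euclidean manifolds.
\end{abstract}

\maketitle

\section{Introduction}
The product of Minkowski space with a closed Riemannian manifold $K$ is a vacuum spacetime exactly when $K$ is Ricci-flat. These products are the backgrounds of Kaluza-Klein theory, and their stability theory (see for instance \cite{HSW23}) calls for initial data with no symmetry along $K$. Huneau and V\^alcu \cite{HV21} constructed such data on $\R^n\times\T^m$ by the conformal method. They assume that the scalar curvature is non-negative and that the gradient of the mean curvature $\tau$ is small in a weighted $L^p$ space, with $p>n+m$. The purpose of this paper is to determine how much of this smallness is needed.

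The question already arises on asymptotically Euclidean manifolds. There the near-CMC theory is due to Choquet-Bruhat, Isenberg and York \cite{CBIY00}, and the role of the Yamabe invariant was clarified in \cite{Max05,DM18}. Following work on closed manifolds \cite{HNT09,Max09}, Dilts, Isenberg, Mazzeo and Meier \cite{DIMM14} treated arbitrary $\tau$, when the TT tensor is small and the limit of the conformal factor is not prescribed. Dilts and Isenberg \cite{DI16} found an obstruction to solvability, which is void for Yamabe positive metrics. Recently, Castillon and Nguyen-The \cite{CN26} proved that radial data on Euclidean space always give a solution, and proposed this as evidence in favour of the method for arbitrary mean curvature. On closed manifolds, Nguyen \cite{Ngu15}, building on \cite{DGH12}, proved nonexistence for certain large data. He requires $\tau>0$, a differential inequality on $d\tau/\tau$, and a TT tensor vanishing near the critical points of $\tau$. See also \cite{DGH13} for a modified system and \cite{DHKM17} for numerical results. We know of no earlier nonexistence theorem for Yamabe positive metrics with Euclidean or Kaluza-Klein ends.

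\subsection{Preliminaries}
Fix $n\geq3$, $m\geq0$, $d=n+m$ and $d<p<\infty$, and set
\[
N=\frac{2d}{d-2},\qquad a=\frac{4(d-1)}{d-2},\qquad b=\frac{d-1}{d}.
\]
Given a metric $g$, a function $\tau$ and a symmetric $2$-tensor $U$, the unknowns $\varphi>0$ and $W$ must satisfy
\begin{align}
a\Delta_g\varphi+R_g\varphi&=-b\tau^2\varphi^{N-1}+|U+\cL_gW|_g^2\,\varphi^{-N-1},\label{ham}\\
\vD_gW&=b\varphi^Nd\tau.\label{mom}
\end{align}
Our conventions are those of \cite{HV21}: $\Delta_g$ is non-negative, $\cL_gW$ is the trace-free part of the Lie derivative of $g$ along the vector field $W$, and $\vD_g=-\dv_g\cL_g$. When $U$ is TT (trace-free and divergence-free), the pair $\hat g=\varphi^{N-2}g$, $\hat K=\frac\tau d\hat g-\varphi^{-2}(U+\cL_gW)$ solves the vacuum constraints.

Let $M$ be a connected $d$-manifold without boundary which, outside a compact set, is a finite non-empty union of ends $\{x\in\R^n:|x|>1\}\times K$. The fibre $K$ is closed, connected and Ricci-flat, may depend on the end, and is a point if $m=0$. We fix a smooth metric $\zeta$ and a smooth function $r\geq1$, equal on the ends to the product metric and to $\langle x\rangle=\sqrt{1+|x|^2}$. Until Section \ref{secnon}, the connection $\nabla$, the norms and the unit balls $B_z=B(z,1)$ are those of $\zeta$, unless otherwise indicated.

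\begin{df}
A metric $g\in W^{2,p}_{loc}$ is Kaluza-Klein of order $\kappa\in(0,1)$ if
\[
|g-\zeta|\lesssim r^{-\kappa},\qquad \|\nabla g\|_{W^{1,p}(B_z)}\lesssim r(z)^{-1-\kappa}.
\]
It is Yamabe positive if, for some $c>0$ and all $u\in C_c^\infty(M)$,
\[
\cQ_g(u):=\int(a|du|_g^2+R_gu^2)\,dv_g\geq c\int r^{-2}u^2\,dv_g.
\]
\end{df}

We measure the data in weighted versions of the Kato norm from the theory of Schr\"odinger operators \cite{AS82}:
\[
[f]_z=\int_{B_z}\frac{|f(y)|\,dy}{\dist(y,z)^{d-2}},\qquad
\|f\|_{\cK_\beta}=\sup_z r(z)^\beta[f]_z,\qquad
\|f\|_{\cX_\beta}=\sup_z r(z)^\beta\,[\,|f|^2]_z^{1/2}.
\]
We also let $E_\alpha$ be the space defined by the norm
\[
\|u\|_{E_\alpha}=\sup_z\left(r(z)^\alpha\|u\|_{L^2(B_z)}+r(z)^{1+\alpha}\|\nabla u\|_{L^2(B_z)}\right).
\]
A \emph{solution with limit $A>0$} is a solution $(\varphi,W)\in W^{2,p}_{loc}$ of \eqref{ham}--\eqref{mom} such that $\varphi>0$, $\varphi\to A$ at infinity, and $W\in E_\alpha$ for some $\alpha>0$.

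Finally, we extend the spaces of \cite{HV21} to general fibres. For a tensor $u$ on an end, let $\bar u(x)$ be the $L^2(K)$ projection of $u(x,\cdot)$ onto the tensors which are parallel along $K$, and let $u^\perp=u-\bar u$. On a torus, $\bar u$ is the average of $u$. Put $L^p_k=r^{-k}L^p$. The norm of $W^p_{s,\delta,\gamma}$ is the $W^{s,p}$ norm on a large compact set plus, for each end,
\[
\sum_{j\leq s}\left(\|\nabla^j\bar u\|_{L^p_{\delta+j}}+\|\nabla^ju^\perp\|_{L^p_\gamma}\right).
\]

\subsection{Main results}
We begin with existence.

\begin{thm}\label{thex}
Let $g$ be a Yamabe positive Kaluza-Klein metric of order $\kappa$, let $U\in\cX_{1+\kappa}$ be continuous, and let $A>0$. There is $\ep>0$, depending on $U$ only through a bound for its norm, such that for every $\tau\in W^{1,p}_{loc}$ with
\begin{equation}\label{small}
\|\tau\|_{\cX_{1+\kappa}}\leq\ep,
\end{equation}
the system \eqref{ham}--\eqref{mom} has a solution with limit $A$.

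Suppose in addition that $g-\zeta\in W^p_{2,\sigma,\lambda}$, $R_g\in W^p_{0,\delta+2,\gamma}$ and $\tau,U\in W^p_{1,\delta+1,\gamma}$, where
\begin{equation}\label{weights}
\sigma>-\tfrac np,\quad \lambda,\gamma>1,\quad 0<\delta+\tfrac np<n-2,\quad
\delta+2-\min(\lambda,\gamma)\leq\gamma\leq\delta+\lambda+\tfrac np.
\end{equation}
Then $\varphi-A$ and $W$ belong to $W^p_{2,\delta,\gamma}$.
\end{thm}

One would like to remove \eqref{small} altogether. This is impossible for every choice of $(g,U,A)$.

\begin{thm}\label{thnon}
Let $g$ and $U$ be as in the first part of Theorem \ref{thex}. Let $z\in M$ be such that either $U(z)\neq0$ or $U$ vanishes near $z$ (these points are dense), and let $y$ be coordinates centred at $z$ with $g_{ij}(z)=\delta_{ij}$. There are a non-negative $\tau_0\in C_c^\infty(\R^d)$ and $\ell_0,C>0$ with the following property. If $t>0$, $0<\ell\leq\ell_0$, and the system with
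\[
\tau=t\ell^{-1}\tau_0(y/\ell)
\]
has a solution with limit $A$, then
\begin{equation}\label{obstruction}
t^{\frac{d-2}2}A+t^{d-1}\ell\,|U(z)|\leq C.
\end{equation}
\end{thm}

Compact directions also produce an obstruction at large scales, for the simplest data.

\begin{thm}\label{thflat}
Let $g$ be the flat metric of $\R^n\times\T^m$, with $m\geq1$, and let $U=0$. There are a non-negative radial $\tau_0\in C_c^\infty(\R^n)$ and $C>0$ such that, if $\ell\geq1$ and $t^{\frac{d-2}2}A>C$, the system with $\tau=t\ell^{-1}\tau_0(x/\ell)$ has no solution with limit $A$.
\end{thm}

\noindent\textbf{Comments on Theorems \ref{thex}, \ref{thnon} and \ref{thflat}.}
\begin{enumerate}
\item Theorem \ref{thex} contains the main theorem of \cite{HV21}, as we check in Remark \ref{rkHV}. It allows several ends, Ricci-flat fibres and scalar curvature of either sign. Extensions in these three directions were suggested in \cite{HV21}. Yamabe positivity is necessary already for $\tau=0$, by Remark \ref{rkY}.
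\item Condition \eqref{small} allows $\tau$ and $d\tau$ to be arbitrarily large pointwise. For the functions $\tau$ of Theorem \ref{thnon}, $\|\tau\|_{\cX_{1+\kappa}}$ is comparable to $t$, uniformly in $\ell$. This family is therefore solvable for $t\leq t_1$ and not solvable for $t\geq t_2$, with $t_1,t_2>0$ independent of $\ell$. In this sense \eqref{small} is sharp up to the value of $\ep$.
\item If $U(z)\neq0$ and $t^{d-1}\ell$ is large, \eqref{obstruction} excludes all values of $A$ at once.
\item No symmetry is assumed on the solutions. Theorem \ref{thflat} shows that the radial existence theorem of \cite{CN26} fails as soon as one circle is added. In Theorem \ref{thnon}, the level sets of $\tau_0$ are ellipsoids, which can be taken as close to spheres as we wish.
\end{enumerate}

The three theorems locate both thresholds for the norms $\|\tau\|_{s,\beta}=\sup_zr(z)^\beta\|\tau\|_{L^s(B_z)}$.

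\begin{cor}\label{corsharp}
Fix $(g,U,A)$ as in the first part of Theorem \ref{thex}. Consider the assertion that every $\tau\in W^{1,p}_{loc}$ with $\|\tau\|_{s,\beta}$ small enough admits a solution with limit $A$. It is true if $s>d$ and $\beta>1$. It is false if $s<d$. For the data of Theorem \ref{thflat}, it is also false if $\beta<1$.
\end{cor}

\begin{proof}
If $s>d$, H\"older's inequality gives $\|\tau\|_{\cX_\beta}\lesssim\|\tau\|_{s,\beta}$, and we may decrease $\kappa$ so that $1+\kappa\leq\beta$. For the other two claims, fix $t$ large. The norm $\|\tau\|_{s,\beta}$ is $O(\ell^{d/s-1})$ as $\ell\to0$ in Theorem \ref{thnon}, and $O(\ell^{\max(\beta,0)-1})$ as $\ell\to\infty$ in Theorem \ref{thflat}.
\end{proof}

We do not decide the remaining borderline cases $s=d$ and $\beta=1$, and we do not discuss uniqueness.

\medskip
\noindent\textbf{The structure of the paper.} \textbf{Section \ref{secsp}} collects the properties of the function spaces. \textbf{Section \ref{secell}} inverts the linear operators for sources in divergence form. In \textbf{Section \ref{secex}} we use this to move the derivative off $\tau$ in \eqref{mom}, and we prove Theorem \ref{thex}. \textbf{Section \ref{secnon}} establishes an a priori estimate for all solutions with suitable mean curvature, from which Theorems \ref{thnon} and \ref{thflat} follow. We use freely the standard local $W^{1,q}$ and $W^{2,q}$ estimates for strongly elliptic systems.

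\section{Weighted spaces on a Kaluza-Klein manifold}\label{secsp}
Derivatives along $K$ are orthogonal to parallel tensors. Hence $u\mapsto\bar u$ commutes with $\nabla$. It also commutes with contractions and with multiplication by tensors parallel along $K$. On each fibre we have the Poincar\'e inequality $\|u^\perp\|_{L^2(K)}\lesssim\|\nabla u^\perp\|_{L^2(K)}$. Since the projection is bounded on $L^p(K)$,
\begin{equation}\label{incl}
L^p_{\max(\delta+2,\gamma)}\subset W^p_{0,\delta+2,\gamma}\subset L^p_{\min(\delta+2,\gamma)}.
\end{equation}
Morrey's inequality, on dyadic annuli for $\bar u$ and on unit balls for $u^\perp$, gives
\begin{equation}\label{morrey}
r^{\delta+j+n/p}|\nabla^j\bar u|+r^\gamma|\nabla^ju^\perp|\lesssim\|u\|_{W^p_{s,\delta,\gamma}},\qquad j<s.
\end{equation}
It also shows that $|\nabla g|\lesssim r^{-1-\kappa}$ for a Kaluza-Klein metric.

The Cauchy-Schwarz inequality gives $\|f_1f_2\|_{\cK_{\beta_1+\beta_2}}\leq\|f_1\|_{\cX_{\beta_1}}\|f_2\|_{\cX_{\beta_2}}$. If $F$ is supported in a small coordinate ball, then
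\begin{equation}\label{hminus}
\|F\|_{H^{-1}}^2\lesssim\iint\frac{|F(y)||F(y')|}{|y-y'|^{d-2}}\,dy\,dy'\lesssim\|F\|_{L^1}\sup_y[F]_y.
\end{equation}
Let $D_\beta$ be the space of distributions $f=\nabla^*Q+F$, with norm
\[
\|f\|_{D_\beta}=\inf_{Q,F}\,\sup_z\left(r(z)^{1+\beta}\|Q\|_{L^2(B_z)}+r(z)^{2+\beta}\|F\|_{L^2(B_z)}\right).
\]
By \eqref{hminus} and a partition of unity, $\cK_{2+\beta}\subset D_\beta$ continuously.

The energy space is $\cH=\{u:\nabla u\in L^2,\ u/r\in L^2\}$, in which $C_c^\infty$ is dense. It contains $E_\alpha$ when $\alpha>\frac{n-2}2$. The radial Hardy inequality on the ends and the Poincar\'e inequality on the compact part give
\begin{equation}\label{hardy}
\|u/r\|_{L^2}\lesssim\|\nabla u\|_{L^2},\qquad u\in\cH.
\end{equation}

\begin{rk}\label{rkHV}\normalfont
In the main theorem of \cite{HV21}, $M=\R^n\times\T^m$, $R_g\geq0$, the data lie in the spaces of the second part of Theorem \ref{thex}, and $\|d\tau\|_{W^p_{0,\delta+2,\gamma}}$ is small. The weights satisfy $\sigma>-\frac np$, $\lambda>2-\frac dp$, $0<\delta+\frac np<\min(n,2\gamma)-2$ and $\delta-\lambda+2<\gamma<\delta+\lambda+\frac np$. These conditions imply \eqref{weights}. By \eqref{morrey}, for small $\kappa$ the metric is Kaluza-Klein of order $\kappa$ and $U\in\cX_{1+\kappa}$. It is Yamabe positive by \eqref{hardy}. Finally $\|\tau\|_{\cX_{1+\kappa}}\lesssim\|\tau\|_{W^p_{1,\delta+1,\gamma}}\lesssim\|d\tau\|_{W^p_{0,\delta+2,\gamma}}$, by \eqref{morrey}, the weighted Hardy inequality for $\bar\tau$ and the Poincar\'e inequality for $\tau^\perp$. So Theorem \ref{thex} applies.
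\end{rk}

\section{Elliptic theory on a Kaluza-Klein manifold}\label{secell}
Let $g$ be Kaluza-Klein of order $\kappa$, and let $P_g$ be one of $\Delta_g$, $a\Delta_g+R_g$ and $\vD_g$. In the second case we assume that $g$ is Yamabe positive. In weak formulations, $P_gu$ stands for the functional $v\mapsto\int\langle P_gu,v\rangle\,dv_g$.

\begin{thm}\label{thlin}
Let $0<\alpha<\min(\beta,n-2)$, $Q\in\cX_{1+\beta}$ and $F\in\cK_{2+\beta}$. The equation $P_gu=\nabla^*Q+F$ has a unique solution $u\in E_\alpha$, and
\[
\|u\|_{\cX_\alpha}+\|\nabla u\|_{\cX_{1+\alpha}}\lesssim\|Q\|_{\cX_{1+\beta}}+\|F\|_{\cK_{2+\beta}}.
\]
If $P_g=\Delta_g$ and $Q=0$, then also $|u|\lesssim r^{-\alpha}\|F\|_{\cK_{2+\beta}}$.
\end{thm}

We first compare $P_g$ with $P_\zeta$. Express $R_g$ through the difference of the two connections. Since $\zeta$ is Ricci-flat on the ends, we get
\begin{equation}\label{scal}
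R_g\,dv_g=(\nabla^*Q_g+F_g)\,dv_\zeta,\qquad |Q_g|\lesssim r^{-1-\kappa},\quad|F_g|\lesssim r^{-2-\kappa}.
\end{equation}
Thus each $P_g$ is in divergence form with bounded coefficients, the leading ones being Lipschitz. Moreover, $\langle(P_g-P_\zeta)u,v\rangle$ is the integral of a bilinear expression bounded by
\begin{equation}\label{pert}
Cr^{-\kappa}\left(|\nabla u|+|u|/r\right)\left(|\nabla v|+|v|/r\right).
\end{equation}

\subsection{Analysis of the product operator}

\begin{lm}\label{lmmodel}
On $\R^n\times K$, the operator $P_\zeta$ is injective on $E_\alpha$ for all $\alpha>0$. It has a right inverse $G_0$ which is bounded from $D_\beta$ to $E_\alpha$ if $0<\alpha<\min(\beta,n-2)$, and from $W^p_{0,\delta+2,\gamma}$ to $W^p_{2,\delta,\gamma}$ if $0<\delta+\frac np<n-2$.
\end{lm}

\begin{proof}
The operator respects the splitting $u=\bar u+u^\perp$. On $\bar u$ it is a homogeneous elliptic system on $\R^n$ with constant coefficients. Its tempered solutions are polynomials, which gives injectivity. We let $G_0$ be the convolution with its fundamental solution, which is homogeneous of degree $2-n$. The bound from $L^p_{\delta+2}$ to the corresponding second order space is classical for $0<\delta+\frac np<n-2$, see \cite{LM83}. For the bound on $D_\beta$ we may assume $\beta<n-2$. The part of the source near the point under consideration is handled by the $L^2$ theory. For the rest we use
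\[
\langle x\rangle^{2-n-i-j}*\langle x\rangle^{j-2-\beta}\lesssim\langle x\rangle^{-\beta-i}\log(1+\langle x\rangle),\qquad i,j\in\{0,1\}.
\]

On $u^\perp$ the operator is coercive in $H^1$. This follows from the Poincar\'e inequality on $K$ and, for vector fields, from the Ricci-flat identity
\begin{equation}\label{bochner}
\tfrac12\|\cL_\zeta W\|_{L^2}^2=\|\nabla W\|_{L^2}^2+\left(1-\tfrac2d\right)\|\dv W\|_{L^2}^2.
\end{equation}
We use exponential weights as in \cite{CT73}. Let $\omega=e^{-c\langle x-k\rangle}$ with $k\in\mathbb Z^n$. For small $c>0$, testing against $\omega^2u$ gives $\|\omega u\|_{H^1}\lesssim\|\omega P_\zeta u\|_{H^{-1}}$ whenever $\bar u=0$ and $\omega u\in H^1$. This proves injectivity. With $I_k=\{|x-k|<n\}\times K$, it also gives
\[
\|u\|_{H^1(I_k)}\lesssim\sum_{j\in\mathbb Z^n}e^{-c|j-k|}\|P_\zeta u\|_{H^{-1}(I_j)}.
\]
We solve for sources truncated in $x$ and pass to the limit. Convolution with $e^{-c|j|}$ is bounded on all polynomially weighted $\ell^q$ spaces. Both bounds follow, the second one after applying the local $W^{2,p}$ estimate.
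\end{proof}

\subsection{Passing from $\zeta$ to $g$}
We adapt the perturbation argument at infinity of \cite{Bar86,HV21}.

\begin{lm}\label{lmends}
Let $0<\alpha<\min(\beta,n-2)$.
\begin{enumerate}
\item[(i)] If $u\in E_{\alpha_0}$ for some $\alpha_0>0$ and $P_gu\in D_\beta$, then $u\in E_\alpha$. Moreover $\|u\|_{E_\alpha}\lesssim\|P_gu\|_{D_\beta}+\|u\|_{L^2(\Omega)}$ for a fixed compact set $\Omega$.
\item[(ii)] If $u\in\cH$ and $P_gu$ has compact support, then $u\in E_\alpha$.
\item[(iii)] Assume \eqref{weights} and $g-\zeta\in W^p_{2,\sigma,\lambda}$, and let $P_g$ be $\Delta_g$ or $\vD_g$. If $u\in E_\alpha$ and $P_gu\in W^p_{0,\delta+2,\gamma}$, then $u\in W^p_{2,\delta,\gamma}$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\chi$ be a cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For each end, define on $\R^n\times K$
\[
h=\chi(r/R)(g-\zeta),\qquad \tilde P=P_{\zeta+h},\qquad\tilde u=\chi(r/2R)u.
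\]
Then $\tilde P\tilde u-\chi(r/2R)P_gu$ has compact support and involves only $u$ and $\nabla u$. By \eqref{pert}, the norm of $\tilde P-P_\zeta:E_\alpha\to D_{\alpha+\kappa/2}$ is $O(R^{-\kappa/2})$. For large $R$, the operator $I+G_0(\tilde P-P_\zeta)$ is therefore invertible on $E_\alpha$, and $\tilde Pv=f$ has a unique solution in $E_\alpha$ for each $f\in D_\beta$. Take $f=\tilde P\tilde u$. Uniqueness in $E_{\min(\alpha,\alpha_0)}$ gives $v=\tilde u$. Together with the local $H^1$ estimate, this proves (i).

For (ii), we may assume $\alpha>\frac{n-2}2$, so that $v\in\cH$. For large $R$, the operator $\tilde P$ is coercive on $\cH$ by \eqref{hardy}, \eqref{pert} and \eqref{bochner}. Hence again $v=\tilde u$.

For (iii), note that $h\to0$ in $W^p_{2,\sigma,\lambda}$ as $R\to\infty$, and that $W^p_{2,\delta,\gamma}\subset E_{\alpha'}$ for small $\alpha'>0$. The same argument thus applies once we show, for small $h$, that
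\[
\|(\tilde P-P_\zeta)u\|_{W^p_{0,\delta+2,\gamma}}\lesssim\|h\|_{W^p_{2,\sigma,\lambda}}\|u\|_{W^p_{2,\delta,\gamma}}.
\]
The terms of $\tilde Pu$ are contractions of $\nabla^2u$, $\nabla h\,\nabla u$, $\nabla^2h\,u$ and $(\nabla h)^2u$ with $\zeta+h$ and its inverse. Each has at most one factor with two derivatives. We can therefore estimate one factor in $L^p$ and the others by \eqref{morrey}. Write $\tilde P-P_\zeta=P_1+P_2+P_3$, where $P_1=P_{\zeta+\bar h}-P_\zeta$, $P_2$ is linear in $h^\perp$, and $P_3$ is the quadratic Taylor remainder in $h^\perp$. The operator $P_1$ respects the splitting, with $P_1\bar u\in L^p_{\delta+2}$ and $P_1u^\perp\in L^p_\gamma$. The tensor $P_2\bar u$ has zero projection and lies in $L^p_{\lambda+\delta+n/p}\subset L^p_\gamma$. Finally, $P_3\bar u\in L^p_{2\lambda+\delta+n/p}$ and $(P_2+P_3)u^\perp\in L^p_{\lambda+\gamma}$. Both weights are at least $\max(\delta+2,\gamma)$, so \eqref{incl} concludes.
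\end{proof}

\subsection{Coercivity of the conformal Killing operator}
We use the conformal Korn inequality \cite{Res70,Dai06}: on a bounded Lipschitz domain of $\R^k$, $k\geq3$,
\[
\|W\|_{H^1}\lesssim\|\cL W\|_{L^2}+\|W\|_{L^2}.
\]
Freezing coefficients extends it to compact Riemannian manifolds with Lipschitz boundary. By Rellich's theorem, the last term can be dropped on a closed subspace containing no non-zero conformal Killing field. In the Euclidean case these fields are polynomials, so the last term can also be replaced by the $L^2$ norm on a smaller ball.

\begin{prp}\label{prpkorn}
For all $W\in\cH$, we have $\|W\|_{\cH}\lesssim\|\cL_gW\|_{L^2}$.
\end{prp}

\begin{proof}
Let $\mathcal E=(\R^n\setminus[-R,R]^n)\times K$, with $R\geq2$ an integer. We claim that, uniformly in $R$,
\begin{equation}\label{kornext}
\|\nabla W\|_{L^2(\mathcal E)}+\|W/r\|_{L^2(\mathcal E)}\lesssim\|\cL_\zeta W\|_{L^2(\mathcal E)}.
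\end{equation}
By orthogonality, we can treat $\bar W$ and $W^\perp$ separately.

Write $\bar W=w+w'$, with $w$ tangent to $\R^n$ and $w'$ tangent to $K$. Then $|\cL_\zeta\bar W|^2\geq|\cL_{\R^n}w|^2+2|\nabla w'|^2$, and Hardy's inequality handles $w'$. For $w$, we replace $r$ by $|x|$ and rescale to $R=1$. A cutoff, the identity \eqref{bochner} on $\R^n$ and the Korn and Hardy inequalities give the estimate up to the $L^2$ norm of $w$ on a bounded set. Compactness removes this term, since no non-zero polynomial satisfies $w/|x|\in L^2$ near infinity.

For $W^\perp$, we sum Korn's inequality over the sets $I\times K$, with $I$ a unit cube. We must check that a conformal Killing field $V$ on $I\times K$ with $\bar V=0$ vanishes. Taking the Lie derivative of $\mathrm{Ric}=0$ along $V$ gives $\nabla^2\dv V=0$. So $\dv V$ is constant on each fibre, and it vanishes because its average is $\dv\bar V=0$. Thus $V$ is Killing. Its part tangent to $K$ is Killing on each fibre, hence parallel by Bochner's theorem, hence zero. The mixed components of the Killing equation now say that $V$ is constant along the fibres. So $V=\bar V=0$, and \eqref{kornext} is proved.

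Since $|\cL_gW-\cL_\zeta W|\lesssim r^{-\kappa}(|\nabla W|+|W|/r)$, we can replace $\cL_\zeta$ by $\cL_g$ in \eqref{kornext} for large $R$. On the remaining compact set, take coordinates in which $g$ is Euclidean at the origin. On concentric balls of radii $\varrho$ and $3\varrho$, the rescaled Korn inequality gives
\[
\|\partial W\|_{L^2(B(3\varrho))}+\varrho^{-1}\|W\|_{L^2(B(3\varrho))}\lesssim\|\cL_gW\|_{L^2(B(3\varrho))}+\varrho^{-1}\|W\|_{L^2(B(\varrho))}.
\]
Here the error $O(\varrho|\partial W|+|W|)$ has been absorbed, which is possible for uniformly small $\varrho$. Finitely many chains of such balls, starting in the ends, cover the compact set.
\end{proof}

\subsection{A local estimate in the Kato norm}

\begin{lm}\label{lmloc}
Suppose $u\in H^1(B_z)$ and $P_gu=\nabla^*Q+F$ in $B_z$, with $F$ extended by zero. Then, uniformly in $z$,
\[
[\,|u|^2+|\nabla u|^2]_z\lesssim\|u\|_{H^1(B_z)}^2+[\,|Q|^2]_z+\sup_y[F]_y^2.
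\]
\end{lm}

\begin{proof}
Let $B^j=B(z,2^{-j}\varrho)$, where $\varrho$ is fixed and so small that $B^0$ is a coordinate ball and $P_g$ is coercive on $H^1_0(B^0)$. Let $u_j\in H^1_0(B^0)$ be the solution obtained by restricting $Q$ and $F$ to $B^j\setminus B^{j+1}$, and put $e_j=2^{j(d-2)/2}\|u_j\|_{H^1}$. The energy estimate and \eqref{hminus} give
\[
\sum_je_j^2\lesssim[\,|Q|^2]_z+[F]_z\sup_y[F]_y.
\]
We have $P_gu_j=0$ in $B^{j+1}$. The rescaled interior $W^{1,2d}$ estimate and the Sobolev inequality give $\|u_j\|_{W^{1,2d}(B^{j+2})}\lesssim2^{j(d-1)/2}\|u_j\|_{H^1}=2^{j/2}e_j$. Therefore
\[
2^{k(d-2)/2}\|u_j\|_{H^1(B^k)}\lesssim2^{-|j-k|/2}e_j.
\]
Indeed, this follows from H\"older's inequality if $k\geq j+2$, and from $d\geq3$ otherwise. Likewise, $u'=u-\sum_ju_j$ solves the homogeneous equation in $B^0$, so $2^{k(d-2)/2}\|u'\|_{H^1(B^k)}\lesssim2^{-k/2}\|u'\|_{H^1(B^0)}$. Young's inequality for sequences yields
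\[
\sum_k2^{k(d-2)}\|u\|^2_{H^1(B^k)}\lesssim\|u\|_{H^1(B^0)}^2+\sum_je_j^2,
\]
which implies the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thlin}}
The three operators are coercive on $\cH$. For $\Delta_g$ this is \eqref{hardy}, and for $\vD_g$ it is Proposition \ref{prpkorn}. For $a\Delta_g+R_g$, combine Yamabe positivity with the inequality $\|\nabla u\|_{L^2}^2\lesssim\cQ_g(u)+\|u/r\|_{L^2}^2$, which follows from \eqref{scal}.

By Lemma \ref{lmends}(i), an element of the kernel in $E_\alpha$ belongs to $\cH$, so it vanishes. Rellich's theorem then removes the last term in that lemma:
\begin{equation}\label{apriori}
\|u\|_{E_\alpha}\lesssim\|P_gu\|_{D_\beta}.
\end{equation}
For a compactly supported source, the Lax-Milgram theorem and Lemma \ref{lmends}(ii) provide a solution in $E_\alpha$. For a general source in $D_\beta$, we truncate and take a weak local limit, using \eqref{apriori}.

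Normalize $\|Q\|_{\cX_{1+\beta}}+\|F\|_{\cK_{2+\beta}}=1$. For $z$ far out in an end, let $u_z$ be the parallel field obtained by averaging $\bar u$ over the unit ball of $\R^n$ centred at $x(z)$. For other $z$, put $u_z=0$. By \eqref{apriori} and the Poincar\'e inequality,
\begin{equation}\label{osc}
|u_z|\lesssim r(z)^{-\alpha},\qquad\|u-u_z\|_{H^1(B_z)}\lesssim r(z)^{-1-\alpha}.
\end{equation}
As $P_\zeta u_z=0$, \eqref{pert} shows that $P_gu_z=\nabla^*Q'+F'$ on $B_z$, with $|Q'|+|F'|\lesssim r^{-1-\alpha}$. Lemma \ref{lmloc}, applied to $u-u_z$, gives the estimates in $\cX_\alpha$ and $\cX_{1+\alpha}$.

For the last statement, split $u$ on a small ball around $z$ into a Dirichlet solution and a harmonic function. The Dirichlet Green function of a scalar uniformly elliptic operator in divergence form is $O(|y-y'|^{2-d})$ \cite{LSW63}. So the first part is $O(r(z)^{-2-\beta})$. The second is bounded at $z$ by its $L^2$ norm, which is $O(r(z)^{-\alpha})$.\qed

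\section{Solving the constraint equations}\label{secex}
\subsection{A scalar-flat metric}
Let $\alpha=\kappa/2$. By \eqref{scal} and Theorem \ref{thlin}, there is $\phi_0\in1+E_\alpha$ with $a\Delta_g\phi_0+R_g\phi_0=0$. Local $W^{2,p}$ estimates show first that $\phi_0$ is bounded and then, using \eqref{osc}, that
\[
|\phi_0-1|\lesssim r^{-\alpha},\qquad\|\nabla\phi_0\|_{W^{1,p}(B_z)}\lesssim r(z)^{-1-\alpha}.
\]
The negative part of $\phi_0$ has compact support and $\cQ_g$ vanishes on it, so it is zero. Harnack's inequality gives $\phi_0>0$. Hence $g_0=\phi_0^{N-2}g$ is a scalar-flat Kaluza-Klein metric of order $\alpha$. With $\varphi=\phi_0v$ and $S=U+\cL_gW$, equation \eqref{ham} becomes
\begin{equation}\label{ham0}
a\Delta_{g_0}v=F_+-F_-,\qquad F_+=\phi_0^{-2N}|S|_g^2\,v^{-N-1},\quad F_-=b\tau^2v^{N-1}.
\end{equation}

\begin{rk}\label{rkY}\normalfont
Suppose that, for some Kaluza-Klein metric $g$, the system with $\tau=0$ has a solution with limit $A$. Then $a\Delta_g\varphi+R_g\varphi\geq0$, so $\cQ_g(u)\geq a\int\varphi^2|d(u/\varphi)|_g^2\,dv_g$. By \eqref{hardy}, $g$ is Yamabe positive.
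\end{rk}

\subsection{The coupled system}
We prove the first part of Theorem \ref{thex}. Let $G$ be the inverse of $a\Delta_{g_0}$ given by Theorem \ref{thlin}. It satisfies
\begin{equation}\label{green}
\|r^\alpha GF\|_{L^\infty}+\|\nabla GF\|_{\cX_{1+\alpha}}\leq C_1\|F\|_{\cK_{2+\kappa}}.
\end{equation}
By the maximum principle, $GF\geq0$ if $F\geq0$. For a constant $B>A$ to be chosen, let
\[
\mathcal C=\left\{v\in C^0(M):\ A/2\leq v\leq B,\ \|\nabla v\|_{\cX_{1+\alpha}}\leq B\right\}.
\]
This set is non-empty, convex and closed under locally uniform convergence. For $v\in\mathcal C$ and $\varphi=\phi_0v$, we write
\[
\varphi^Nd\tau=d(\tau\varphi^N)-N\tau\varphi^{N-1}d\varphi.
\]
As a functional, this has the form $\nabla^*Q+F$ with $\|Q\|_{\cX_{1+\kappa}}+\|F\|_{\cK_{2+\kappa}}\leq C_B\ep$. By Theorem \ref{thlin}, equation \eqref{mom} has a unique solution $W\in E_\alpha$, and $\|\cL_gW\|_{\cX_{1+\alpha}}\leq C'_B\ep$. With $F_\pm$ as in \eqref{ham0}, we define
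\[
\mathcal Tv=A+GF_+-GF_-.
\]
If $C_B'\ep\leq1$, then
\[
\|F_+\|_{\cK_{2+\kappa}}\leq CA^{-N-1}\left(1+\|U\|_{\cX_{1+\kappa}}\right)^2=:C_2,\qquad\|F_-\|_{\cK_{2+\kappa}}\leq B^{N-1}\ep^2.
\]
The constant $C_2$ does not depend on $B$. We set $B=2A+C_1C_2$, and then choose $\ep$ such that $C_B'\ep\leq1$ and $C_1B^{N-1}\ep^2\leq A/2$. From \eqref{green} and $GF_+\geq0$ we obtain $\mathcal T(\mathcal C)\subset\mathcal C$.

Since $d\tau\in L^p_{loc}$, the fields $W$ are bounded in $W^{2,p}_{loc}$ as $v$ ranges over $\mathcal C$. The same then holds for $\mathcal Tv$, so $\mathcal T(\mathcal C)$ is relatively compact. Suppose $v_k\to v$ in $\mathcal C$. Any $C^1_{loc}$ limit point of $(W_k,\mathcal Tv_k-A)$ lies in $E_\alpha$ and solves the linear equations associated with $v$. Uniqueness shows that $\mathcal T$ is continuous. The Schauder-Tychonoff theorem provides a fixed point, which gives a solution with limit $A$. It satisfies $\varphi-A,W\in E_\alpha$.

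\subsection{Decay of the zero and non-zero modes}
We prove the second part of Theorem \ref{thex}. Only the region of large $r$ matters. For $t>0$, set
\[
\delta_t=\min\left(\delta,t-\tfrac np\right),\qquad\gamma_t=\min(\gamma,1+t),\qquad \cZ_t=W^p_{0,\delta_t+2,\gamma_t}.
\]
Each pair $(\delta_t,\gamma_t)$ satisfies \eqref{weights}. Both $\Delta_g\varphi$ and $\vD_gW$ are sums of terms $\Phi(\varphi)f$, with $\Phi$ smooth on $(0,\infty)$ and $f$ one of $R_g$, $d\tau$, $\tau^2$, $|S|_g^2$. If all these terms lie in $\cZ_t$, Lemma \ref{lmends}(iii) gives
\begin{equation}\label{boot}
\varphi-A,\ W\in W^p_{2,\delta_t,\gamma_t}.
\end{equation}
Note that multiplication by $\Phi(\bar\varphi)$ preserves every $\cZ_t$, that $|\Phi(\varphi)-\Phi(\bar\varphi)|\lesssim|\varphi^\perp|$, and that $R_g$ and $d\tau$ belong to every $\cZ_t$.

To start, decrease $\alpha$ so that $\alpha\leq\min(\delta+\frac np,\gamma-1)$. Local $W^{2,p}$ estimates and \eqref{osc}, applied first to $W$ and then to $\varphi$, give $|\tau|+|S|+|\nabla\varphi|\lesssim r^{-1-\alpha}$. In particular $|\varphi^\perp|\lesssim r^{-1-\alpha}$. Thus $\tau^2$, $|S|_g^2$ and all the products $|\varphi^\perp||f|$ lie in $L^p_{2+\alpha-n/p}\subset\cZ_\alpha$. This proves \eqref{boot} for $t=\alpha$.

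Now assume \eqref{boot} for some $t\geq\alpha$. Put $t'=t+\alpha/2$, $\omega=\delta_t+\frac np\geq\alpha$ and $k=\max(\delta_{t'}+2,\gamma_{t'})$. From $2\gamma\geq\delta+2$ and $\gamma_t\geq1+\alpha$ we get
\begin{equation}\label{gain}
k\leq\gamma_t+\min(\gamma_t,1+\omega)\leq\gamma_t+\min(\gamma_t,\delta_t+2).
\end{equation}
Write $g^{-1}S=S'+S''$, where $S'=\bar g^{-1}(\bar U+\cL_{\bar g}\bar W)$. The tensor $S'$ is parallel along the fibres and is $O(r^{-1-\omega})$. Since $\lambda+\omega\geq\gamma_t$, \eqref{morrey} gives $r^{\gamma_t}S''\in L^p\cap L^\infty$. In $|S|_g^2=\operatorname{tr}\big((S'+S'')^2\big)$, the term $\operatorname{tr}(S'^2)$ depends only on $x$ and lies in $L^p_{\delta_{t'}+2}$. The other terms lie in $L^p_k\subset\cZ_{t'}$ by \eqref{gain}. So $|S|_g^2\in\cZ_{t'}$, and in the same way $\tau^2\in\cZ_{t'}$. Finally $|\varphi^\perp||f|\lesssim r^{-\gamma_t}|f|\in L^p_k$, by \eqref{incl} and \eqref{gain}. Hence \eqref{boot} holds for $t'$. After finitely many steps we reach $(\delta,\gamma)$, which completes the proof of Theorem \ref{thex}.\qed

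\section{Mean curvatures without solutions}\label{secnon}
As in \cite{DGH12,Ngu15}, we pair \eqref{mom} with a vector field and make $|d\tau|/\tau$ large. In those papers the field is $d\tau/\tau$, which is not available when $\tau$ has compact support. We use instead a field generated by a tensor supported in a shell, and crossing the level sets of $\tau$ in one direction. We also replace the passage to the limit equation by a direct estimate in $L^s$ with $s<1$.

We shall rescale the data, using in particular the invariance observed in \cite{GN14}. A direct computation shows that, if $(\varphi,W)$ is a solution with limit $A$ for $(g,t\ell^{-1}\tau_1,U)$, then $(t^{(d-2)/2}\varphi,\,t^{d-1}\ell W)$ is a solution for
\begin{equation}\label{scaling}
(\ell^{-2}g,\ \tau_1,\ t^{d-1}\ell^{-1}U),\qquad\text{with limit }t^{(d-2)/2}A.
\end{equation}

\subsection{An a priori estimate}
In this subsection, $g$ is a constant multiple of a Yamabe positive Kaluza-Klein metric, and $\phi_0$, $g_0$ are as in Section \ref{secex}. Norms refer to $g$, and integrals to a fixed constant multiple of $dv_g$. For a symmetric tensor $Z\in L^2$, Proposition \ref{prpkorn} defines a unique vector field $\Pi Z\in\cH$ by
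\[
\int\langle\cL_g\Pi Z,\cL_gY\rangle=\int\langle Z,\cL_gY\rangle\qquad\text{for all }Y\in\cH.
\]
For trace-free $Z$ this means $\vD_g\Pi Z=-\dv_gZ$.

Let $\rho\geq0$ be a continuous function on $M$, smooth on $\{0<\rho<2\}$, such that $D=\{\rho\leq2\}$ is compact. Given $0<\eta\leq\frac16$, we define the shells
\[
\Omega_j=\left\{\tfrac12-j\eta\leq\rho\leq1+j\eta\right\},\qquad j=0,1,2.
\]
We make the following assumptions, for some constant $C_0$.
\begin{enumerate}
\item[(H0)] The volume of $D$, $\|R_g\|_{L^1(D)}$, $\sup_{\Omega_2}|d\rho|$, $\phi_0$ and $\phi_0^{-1}$ are at most $C_0$.
\item[(H1)] If $Z$ is supported in $D$, then $\|\Pi Z\|_{L^\infty(D)}\leq C_0\|Z\|_{L^p}$.
\item[(H2)] There is $Z_*$ supported in $\Omega_0$ with $|Z_*|\leq C_0$ and $d\rho(\Pi Z_*)\leq-1$ on $\Omega_2$.
\item[(H3)] There is a non-negative $\psi\in W^{2,p}_{loc}$, vanishing on $\{\rho\leq\frac12\}$ and at most $C_0$ on $D$, such that $f=\Delta_{g_0}\psi$ is supported in $\Omega_0$, $|f|\leq C_0$ and $\int f\phi_0^N=1$.
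\end{enumerate}
The essential one is (H2). The others make the constants uniform under rescaling.

\begin{prp}\label{prpobs}
For each $\epsilon>0$ there are $C_*>0$ and a smooth compactly supported $\Theta:[0,\infty)\to[0,\infty)$, constant near $0$, both depending only on $\epsilon,\eta,C_0,d,p$, with the following property. If $U$ is continuous and the system with $\tau=\Theta(\rho)$ has a solution with limit $A$, then
\[
\frac A{C_*}+\int\langle Z_*,U\rangle\leq\epsilon\|U\|_{L^\infty(D)}+C_*.
\]
\end{prp}

\begin{proof}
Let $\Lambda\geq1$, to be chosen. We take $\Theta$ smooth and non-increasing, constant on $[0,\frac12-2\eta]$, zero on $[1+2\eta,\infty)$, and such that
\[
\Theta(\rho)=\exp\left(-\frac{\Lambda}{1+2\eta-\rho}\right)\qquad\text{for }\tfrac12-\eta\leq\rho<1+2\eta.
\]
Then $d\tau$ is supported in $\Omega_2$, and $|\Theta'|\geq\Lambda\Theta$ for $\rho\geq\frac12-\eta$. Given a solution, put
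\[
S=U+\cL_gW,\qquad\mu=\int\varphi^N|\Theta'(\rho)|.
\]
Constants below are independent of $\Lambda$ unless it appears as a subscript.

\smallskip
\textit{The momentum equation.} Its source has compact support, so $W\in\cH$ by Lemma \ref{lmends}(i). Testing \eqref{mom} against $\Pi Z$ gives
\[
\int\langle Z,\cL_gW\rangle=2b\int\varphi^N\Theta'(\rho)\,d\rho(\Pi Z).
\]
Let $p'=p/(p-1)$. By (H1) and duality, and by (H2), we obtain respectively
\begin{equation}\label{step1}
\|S\|_{L^{p'}(D)}\leq C\left(\mu+\|U\|_{L^\infty(D)}\right),\qquad
2b\mu+\int\langle Z_*,U\rangle\leq C_0\|S\|_{L^1(\Omega_0)}.
\end{equation}

\smallskip
\textit{The Hamiltonian equation.} Let $\chi$ be a cutoff function of $\rho$, equal to $1$ on $\Omega_0$ and supported in $\Omega_1$, and let $\xi=\chi\tau^{-b}$. Multiply \eqref{ham} by $\xi^2/\varphi$ and integrate. Since $\langle d\varphi,d(\xi^2/\varphi)\rangle\leq|d\xi|^2$, we get
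\[
\int\xi^2|S|^2\varphi^{-N-2}\leq\int\left(a|d\xi|^2+R_g\xi^2\right)+b\int\xi^2\tau^2\varphi^{N-2}.
\]
Set $q=\tau\varphi^N$ and $I=\int_{\Omega_1}q$, so that $I\leq\mu/\Lambda$. We have $2bN=N+2$, $2-2b=2/d$ and $2N/d=N-2$. The inequality therefore implies
\[
\int_{\Omega_0}|S|^2q^{-2b}\leq C_\Lambda+b\int_{\Omega_1}q^{2/d}\leq C_\Lambda+CI^{2/d}.
\]
Let $s=2/(1+2b)<1$. H\"older's inequality gives
\[
\|S\|_{L^s(\Omega_0)}^2\leq I^{2b}\int_{\Omega_0}|S|^2q^{-2b}\leq C_\Lambda I^{2b}+CI^2.
\]
As $b<1$, Young's inequality yields
\begin{equation}\label{step2}
\|S\|_{L^s(\Omega_0)}\leq C\mu/\Lambda+C_\Lambda.
\end{equation}

\smallskip
\textit{Interpolation.} Since $s<1<p'$, we have $\|S\|_{L^1}\leq\|S\|_{L^{p'}}^{1-\theta}\|S\|_{L^s}^{\theta}$ on $\Omega_0$, for some $\theta\in(0,1)$. By \eqref{step1} and \eqref{step2}, for every $\vartheta>0$,
\[
2b\mu+\int\langle Z_*,U\rangle\leq\vartheta\left(\mu+\|U\|_{L^\infty(D)}\right)+C_\vartheta\,\mu/\Lambda+C_{\vartheta,\Lambda}.
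\]
We fix $\vartheta=\min(\epsilon,\frac16)$ and then $\Lambda\geq6C_\vartheta$. Because $2b\geq\frac43$, it follows that
\begin{equation}\label{step3}
\mu+\int\langle Z_*,U\rangle\leq\epsilon\|U\|_{L^\infty(D)}+C_{\vartheta,\Lambda}.
\end{equation}

\smallskip
\textit{The value at infinity.} Let $v=\varphi/\phi_0$ and $0<A'<A$. The function $w=(A'-v)_+$ has compact support and satisfies $|w-A'|\leq v$. By \eqref{ham0} and Kato's inequality, $a\Delta_{g_0}w\leq b\tau^2v^{N-1}$ weakly. We test this against $\psi$, using $dv_{g_0}=\phi_0^Ndv_g$:
\[
A'\leq\int v|f|\phi_0^N+\int wf\phi_0^N\leq\int v|f|\phi_0^N+\frac ba\int\psi\tau^2v^{N-1}\phi_0^N.
\]
Both $|f|$ and $\psi\tau^2$ are bounded by $C_\Lambda|\Theta'(\rho)|$, and $v+v^{N-1}\leq C(1+\varphi^N)$. Letting $A'\to A$ gives $A\leq C_\Lambda(1+\mu)$. Together with \eqref{step3}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thflat}}
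Put $y=x/\ell$ and $\rho=|y|$. The rescaled metric is $dy^2+g_\T$, where $g_\T=\ell^{-2}d\theta^2$. We normalize the measure so that the fibres have volume one, and take $\eta=\frac16$. By \eqref{scaling} and Proposition \ref{prpobs}, with $\tau_0=\Theta(|\cdot|)$, it suffices to check (H0)--(H3) uniformly in $\ell\geq1$.

Here $\phi_0=1$, and (H0) is clear. For (H3), take a multiple of $\rho^{2-n}$, cut off in $\frac12\leq\rho\leq1$ so that it vanishes inside. For (H1), \eqref{bochner} and Hardy's inequality in $y$ give $\|\Pi Z\|_{L^2(\rho\leq4)}\lesssim\|Z\|_{L^2}$. Lift $Z$ and $\Pi Z$ to the universal cover $\R^d$. Since the periods are bounded above, the $L^q$ norms of the lifts on unit balls are controlled by the normalized norms downstairs. The interior $W^{1,p}$ estimate and Morrey's inequality on $\R^d$ now give (H1).

For (H2), let $X=-\xi(\rho)\,y^i\partial_{y^i}$, where $\xi>0$ is smooth, $\xi=1$ for $\rho\leq\frac12$, and $\xi=\rho^{-n}$ for $\rho\geq1$. This field belongs to $\cH$ and is a gradient. Hence
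\[
\dv\cL X=2b\,d(\dv X)=F(\rho)\,d\rho,
\]
with $F$ supported in $[\frac12,1]$. The tensor
\[
Z=\rho F(\rho)\left(\frac1m\,g_\T-\frac1{n-1}\left(dy^2-d\rho^2\right)\right)
\]
is supported in $\Omega_0$ and has divergence $F\,d\rho$. It is trace-free thanks to the first term, and this is where we use $m\geq1$. Thus $\Pi Z=X$. As $d\rho(X)=-\rho\xi<0$ on $\Omega_2$, a fixed multiple of $Z$ satisfies (H2).\qed

\subsection{Proof of Theorem \ref{thnon}}
At small scales the compact directions are no longer available to absorb the trace. We obtain (H2) by replacing spheres with ellipsoids.

\begin{lm}\label{lmell}
On Euclidean $\R^d$, let $\rho(y)=(\sum_ic_iy_i^2)^{1/2}$, where the $c_i>0$ are not all equal. There are $\eta\in(0,\frac16]$ and a smooth trace-free $Z$, supported in $\Omega_0$, such that $d\rho(\Pi Z)<0$ on $\Omega_2$.
\end{lm}

\begin{proof}
Let $\Sigma=\{\rho=1\}$, and let $\mathcal S$ be the space of smooth trace-free symmetric tensors with compact support in $\{\frac12<\rho<1\}$. We claim that some $Z_1\in\mathcal S$ satisfies $d\rho(\Pi Z_1)<0$ on $\Sigma$.

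Suppose not. The subspace $\{d\rho(\Pi Z)|_\Sigma:Z\in\mathcal S\}$ of $C^0(\Sigma)$ then misses the open cone of negative functions. By the Hahn-Banach theorem, it is annihilated by a probability measure $\varpi$ on $\Sigma$. After averaging, we may assume that $\varpi$ is invariant under the coordinate reflections. Let $V$ be the convolution of $\varpi\,d\rho$ with the fundamental solution of $\vD$. It is equivariant under these reflections, analytic off $\Sigma$, and lies in $W^{1,q}_{loc}$ for $1<q<\frac d{d-1}$. Its source has zero integral by symmetry, so $V=O(|y|^{1-d})$. For all $Z\in\mathcal S$,
\[
0=\int_\Sigma d\rho(\Pi Z)\,d\varpi=-\int\langle\dv Z,V\rangle=\frac12\int\langle Z,\cL V\rangle.
\]
So $\cL V=0$ in the shell, and by analyticity in all of $\{\rho<1\}$. The only equivariant conformal Killing fields are the dilations. Hence $V=cy$ there, for some $c\in\R$.

On $\{\rho>1\}$, the field $V$ solves $\vD V=0$ with the smooth boundary value $cy$. By boundary regularity it is smooth up to $\Sigma$. As $V$ is continuous, the jump of $\partial_iV_j$ across $\Sigma$ has the form $\nu_iJ_j$, where $\nu$ is the unit normal. The surface density of $\dv\cL V$ is then $J+(1-\frac2d)\langle J,\nu\rangle\nu$. It must be normal to $\Sigma$, so $J$ is normal. Therefore $\partial_iV_j-\partial_jV_i$ has no jump and vanishes on $\Sigma$. This function is harmonic outside and tends to zero, so it vanishes everywhere. Outside, the equation reduces to $d(\dv V)=0$. Altogether,
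\[
\partial_iV_j=\partial_jV_i,\qquad\dv V=c\,d\,\mathbf 1_{\{\rho<1\}}\qquad\text{on }\R^d.
\]
It follows that the functions $y_iV_j-y_jV_i$ are harmonic on $\{\rho>1\}$. They vanish on $\{\rho\leq1\}$ and at infinity, hence everywhere. So $V$ is a gradient parallel to $y$, that is, the gradient of a radial function, and $\dv V$ is radial. Since $\Sigma$ is not a sphere, $c=0$. Then $V$ is harmonic and decays, so $V=0$ and $\varpi=0$. This contradiction proves the claim.

Choose $\eta$ such that $d\rho(\Pi Z_1)<0$ for $|\rho-1|\leq2\eta$. Let $X_0=-\xi(\rho)y$, where $\xi$ is smooth, equal to $1$ on $[0,\frac12]$, positive on $[0,1)$ and zero on $[1,\infty)$. Then $\cL X_0$ is supported in $\Omega_0$, and $\Pi\cL X_0=X_0$. The function $d\rho(X_0)=-\rho\xi$ is non-positive, and it is bounded away from zero on $\Omega_2\cap\{\rho\leq1-2\eta\}$. So $Z=\cL X_0+\epsilon_1Z_1$ has the required property for small $\epsilon_1>0$.
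\end{proof}

\begin{proof}[Proof of Theorem \ref{thnon}]
Take $\rho,\eta,Z$ from Lemma \ref{lmell}, and write $\Pi_0$ for the Euclidean operator. The matrix $\int Z\,dy$ is trace-free, so its average over rotations is zero. After rotating $\rho$ and $Z$ together, we may assume $\int\langle Z,U(z)\rangle\,dy\geq0$. We add to $Z$ the constant tensor $U(z)$ times a small non-negative bump function supported in $\Omega_0$, and multiply by a large constant. This gives a smooth $Z_*$ supported in $\Omega_0$ and $c>0$ such that
\begin{equation}\label{zstar}
d\rho(\Pi_0Z_*)\leq-2\ \text{ on }\Omega_2,\qquad\int\langle Z_*,U(z)\rangle\,dy\geq4c\,|U(z)|.
\end{equation}

From now on $y$ denotes the original coordinates divided by $\ell$. We transfer $Z_*$ and $\min(\rho,3)$ to $M$, extending them by $0$ and $3$. As $\ell\to0$, the metric $g_\ell=\ell^{-2}g$ converges to the Euclidean metric in $W^{2,p}_{loc}(\R^d)$. We check (H0)--(H3) for $g_\ell$ and its Riemannian measure, uniformly for small $\ell$. The function $\phi_0$ is unchanged by the rescaling, so (H0) is clear.

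Let $\mathcal B\subset M$ be a fixed coordinate ball around $z$. Proposition \ref{prpkorn} and the Sobolev inequality give $\|X\|_{L^N(\mathcal B)}\leq C\|\cL_gX\|_{L^2(M)}$ for $X\in\cH$. This inequality is invariant under the replacement of $g$ by $g_\ell$. Hence $\|\Pi Z\|_{L^N(\mathcal B)}\leq C\|Z\|_{L^2}$ for $g_\ell$. If $Z$ is supported in $D$, the interior estimates then bound $\Pi Z$ in $W^{1,p}$, on each fixed ball of $\R^d$, by $C\|Z\|_{L^p}$. This gives (H1). It also shows that the fields $\Pi Z_*$ are precompact in $C^0_{loc}(\R^d)$ as $\ell\to0$. Any limit lies in $L^N(\R^d)$ and solves the same equation as $\Pi_0Z_*$, so the two are equal by Liouville's theorem. Thus (H2) follows from \eqref{zstar}.

For (H3), fix a smooth non-zero $f_0(y)\geq0$ supported in $\{\rho<\frac12\}$. Let $\psi_0\in\cH$ solve $\Delta_{g_0}\psi_0=f_0$, where $g_0=\phi_0^{N-2}g_\ell$. Testing with its negative part shows that $\psi_0\geq0$. The argument just given bounds $\psi_0$ in $L^N(\mathcal B)$, hence in $C^1(D)$. Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $\psi=(1-\chi(\rho))\psi_0$. Then $\Delta_{g_0}\psi=f_0-\Delta_{g_0}(\chi(\rho)\psi_0)$ is uniformly bounded and supported in $\Omega_0$. Its integral for $dv_{g_0}$ equals that of $f_0$, which is bounded below. Normalizing $\psi$ gives (H3).

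The tensor $\tilde U=t^{d-1}\ell^{-1}U$ of \eqref{scaling} has components $t^{d-1}\ell\,U_{ij}(\ell y)$. By \eqref{zstar} and our assumption on $z$, for small $\ell$ and all $t>0$,
\[
\int\langle Z_*,\tilde U\rangle\geq3c\,t^{d-1}\ell\,|U(z)|,\qquad\|\tilde U\|_{L^\infty(D)}\leq2t^{d-1}\ell\,|U(z)|.
\]
Apply Proposition \ref{prpobs} with $\epsilon=c$, and set $\tau_0=\Theta(\rho)$, which is independent of $t$, $\ell$ and $A$. If the original system has a solution with limit $A$, then \eqref{scaling} yields
\[
C_*^{-1}\,t^{\frac{d-2}2}A+c\,t^{d-1}\ell\,|U(z)|\leq C_*.
\]
This is \eqref{obstruction}.
\end{proof}

\begin{thebibliography}{DHKM17}

\bibitem[AS82]{AS82}
M.~Aizenman and B.~Simon. Brownian motion and Harnack inequality for Schr\"odinger operators. {\em Comm. Pure Appl. Math.}, 35:209--273, 1982.

\bibitem[Bar86]{Bar86}
R.~Bartnik. The mass of an asymptotically flat manifold. {\em Comm. Pure Appl. Math.}, 39:661--693, 1986.

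\bibitem[CBIY00]{CBIY00}
Y.~Choquet-Bruhat, J.~Isenberg, and J.~W. York, Jr. Einstein constraints on asymptotically Euclidean manifolds. {\em Phys. Rev. D}, 61:084034, 2000.

\bibitem[CN26]{CN26}
P.~Castillon and C.~Nguyen-The. Spherically symmetric solutions to the Einstein-scalar field conformal constraint equations. arXiv:2602.20099, 2026.

\bibitem[CT73]{CT73}
J.-M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\em Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem[Dai06]{Dai06}
S.~Dain. Generalized Korn's inequality and conformal Killing vectors. {\em Calc. Var. Partial Differential Equations}, 25:535--540, 2006.

\bibitem[DGH12]{DGH12}
M.~Dahl, R.~Gicquaud, and E.~Humbert. A limit equation associated to the solvability of the vacuum Einstein constraint equations by using the conformal method. {\em Duke Math. J.}, 161:2669--2697, 2012.

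\bibitem[DGH13]{DGH13}
M.~Dahl, R.~Gicquaud, and E.~Humbert. A non-existence result for a generalization of the equations of the conformal method in general relativity. {\em Classical Quantum Gravity}, 30, 2013. arXiv:1207.5131.

\bibitem[DHKM17]{DHKM17}
J.~Dilts, M.~Holst, T.~Kozareva, and D.~Maxwell. Numerical bifurcation analysis of the conformal method. arXiv:1710.03201, 2017.

\bibitem[DI16]{DI16}
J.~Dilts and J.~Isenberg. Existence and blowup results for asymptotically Euclidean initial data sets generated by the conformal method. arXiv:1609.00751, 2016.

\bibitem[DIMM14]{DIMM14}
J.~Dilts, J.~Isenberg, R.~Mazzeo, and C.~Meier. Non-CMC solutions of the Einstein constraint equations on asymptotically Euclidean manifolds. {\em Classical Quantum Gravity}, 31, 2014. arXiv:1312.0535.

\bibitem[DM18]{DM18}
J.~Dilts and D.~Maxwell. Yamabe classification and prescribed scalar curvature in the asymptotically Euclidean setting. {\em Comm. Anal. Geom.}, 26, 2018. arXiv:1503.04172.

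\bibitem[GN14]{GN14}
R.~Gicquaud and Q.~A. Ng\^o. A new point of view on the solutions to the Einstein constraint equations with arbitrary mean curvature and small TT-tensor. {\em Classical Quantum Gravity}, 31, 2014. arXiv:1403.5655.

\bibitem[HNT09]{HNT09}
M.~Holst, G.~Nagy, and G.~Tsogtgerel. Rough solutions of the Einstein constraints on closed manifolds without near-CMC conditions. {\em Comm. Math. Phys.}, 288:547--613, 2009.

\bibitem[HSW23]{HSW23}
C.~Huneau, A.~Stingo, and Z.~Wyatt. The global stability of the Kaluza-Klein spacetime. arXiv:2307.15267, 2023.

\bibitem[HV21]{HV21}
C.~Huneau and C.~V\^alcu. Einstein constraint equations for Kaluza-Klein spacetimes. arXiv:2111.14395, 2021.

\bibitem[LM83]{LM83}
R.~B. Lockhart and R.~C. McOwen. On elliptic systems in $\R^n$. {\em Acta Math.}, 150:125--135, 1983.

\bibitem[LSW63]{LSW63}
W.~Littman, G.~Stampacchia, and H.~F. Weinberger. Regular points for elliptic equations with discontinuous coefficients. {\em Ann. Scuola Norm. Sup. Pisa (3)}, 17:43--77, 1963.

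\bibitem[Max05]{Max05}
D.~Maxwell. Solutions of the Einstein constraint equations with apparent horizon boundaries. {\em Comm. Math. Phys.}, 253:561--583, 2005.

\bibitem[Max09]{Max09}
D.~Maxwell. A class of solutions of the vacuum Einstein constraint equations with freely specified mean curvature. {\em Math. Res. Lett.}, 16:627--645, 2009.

\bibitem[Ngu15]{Ngu15}
T.-C. Nguyen. Nonexistence and nonuniqueness results for solutions to the vacuum Einstein conformal constraint equations. arXiv:1507.01081, 2015.

\bibitem[Res70]{Res70}
Yu.~G. Reshetnyak. Estimates for certain differential operators with finite-dimensional kernel. {\em Siberian Math. J.}, 11:315--326, 1970.

\end{thebibliography}
\end{document}
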